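# A short proof of convergence for the discrete approximation of the viscous Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davini, Ishii, Iturriaga and Sánchez Morgado proved that a heat-kernel discretization of the ergodic viscous Hamilton–Jacobi equation on the torus converges. We give a short proof that uses only elementary properties of the heat equation. One explicit barrier replaces their second-difference estimates. Existence and uniqueness for the limit equation are proved along the way, without elliptic regularity theory or a comparison theorem for viscosity solutions. The proof needs weaker hypotheses and also gives convergence of gradients.

## 1. Introduction

### The problem

Functions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ are identified with periodic functions on $\mathbb R^d$, and $\|\cdot\|$ is the supremum norm. Let $L:\mathbb T^d\times\mathbb R^d\to\mathbb R$ be continuous and superlinear:
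$$
\min_x L(x,q)/|q|\to+\infty\qquad\text{as }|q|\to\infty. \tag{L2}
$$
Put $H(x,p)=\max_q\{p\cdot q-L(x,q)\}$. Let $P_tf=\eta^t*f$ be the heat semigroup, where $\eta^t(y)=(4\pi t)^{-d/2}e^{-|y|^2/4t}$. For $0<\tau<1$ define
$$
\mathcal L_\tau f(x)=\min_{q\in\mathbb R^d}\{\tau L(x,q)+P_\tau f(x-\tau q)\}.
$$
This is the operator of [DIIS], with $q$ renamed $-q$.

Fix $x_0\in\mathbb T^d$, and let $(\alpha_\tau,u_\tau)\in\mathbb R\times C(\mathbb T^d)$ be the unique solution of
$$
\mathcal L_\tau u_\tau=u_\tau-\tau\alpha_\tau,\qquad u_\tau(x_0)=0. \tag{1}
$$
The appendix recalls why this pair exists and is unique. The limit problem, for a pair $(\alpha,u)\in\mathbb R\times C(\mathbb T^d)$, is
$$
-\Delta u+H(x,Du)=\alpha\ \text{ in }\mathbb T^d,\qquad u(x_0)=0. \tag{2}
$$
It is understood in the viscosity sense. That is, if $\varphi$ is $C^2$ and $u-\varphi$ has a local maximum at $x$, then $-\Delta\varphi(x)+H(x,D\varphi(x))\le\alpha$, and the reverse inequality holds at a local minimum. The condition is local, so it does not matter whether $\varphi$ is required to be periodic.

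### Previous results

The following is the main theorem of [DIIS]. Statements and numbering are those of the arXiv version.

**Theorem A** ([DIIS, Theorem 2]). *Suppose that $L$ is continuous, convex in $q$, and satisfies* (L2). *Suppose also that, for some $\gamma\in(0,1)$ and $M_\gamma>0$,*
$$
L(x+h,q+k)+L(x-h,q-k)-2L(x,q)\le M_\gamma(|h|^\gamma+|k|) \tag{L3}
$$
*for all $x,q$ and all $|h|,|k|\le\sqrt d/2$. Then $\{u_\tau\}_{0<\tau<1}$ is equibounded and equicontinuous. As $\tau\to0$, the pair $(\alpha_\tau,u_\tau)$ converges in $\mathbb R\times C(\mathbb T^d)$ to the unique solution $(\alpha_0,u)$ of* (2).

The proof in [DIIS] has three parts.

1. Equicontinuity comes from a chain of ten statements about one-sided second-difference seminorms and Hölder seminorms (their Section 3).
2. Well-posedness of (2) is established separately (their Theorem 1.3 and Proposition 4.1). This uses the comparison theorem of [CIL], a vanishing-discount argument, the Lipschitz estimate of [IL], the equivalence of viscosity and distributional inequalities, $W^{2,p}$ and Schauder estimates, and the strong maximum principle.
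3. The limit is identified by a monotonicity and consistency argument in the style of [BS].

I know of no other proof of Theorem A. In later work, [DIPPS] proves convergence of the discrete Mather minima and minimizing measures for Tonelli Lagrangians. Uniform convergence for a mean field game version is proved in [BGS, Theorem 2]. There $L$ is smooth, uniformly convex in $q$ and jointly semiconcave, and the proof again uses second differences.

### What is new

We need only that $L$ has bounded oscillation in $x$:
$$
K:=\sup_{x,x',q}|L(x,q)-L(x',q)|<\infty. \tag{B}
$$

**Theorem 1.** *Let $L$ be continuous and satisfy* (L2) *and* (B). *Put $v_\tau=P_\tau u_\tau$. Then:*

* **(a)** *$\|\partial_i v_\tau\|\le K/8$ for all $i$ and $\tau$, and $\{u_\tau\}_{0<\tau<1}$ is equibounded and equicontinuous.*
* **(b)** *Problem* (2) *has exactly one solution $(\alpha_0,u)$ in $\mathbb R\times C(\mathbb T^d)$.*
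* **(c)** *As $\tau\to0$, we have $\alpha_\tau\to\alpha_0$, $u_\tau\to u$ uniformly, and $v_\tau\to u$ in $C^1(\mathbb T^d)$.*

**Theorem 1 implies Theorem A.** Fix $q$ and let $x$ minimize $L(\cdot,q)$. Every point of the torus has the form $x+h$ with $|h|\le\sqrt d/2$. By (L3) with $k=0$,
$$
0\le L(x+h,q)-L(x,q)\le L(x+h,q)+L(x-h,q)-2L(x,q)\le M_\gamma(\sqrt d/2)^\gamma .
$$
Hence (B) holds. ∎

The main contribution is the proof of Theorem 1, given in full in Section 2. It replaces all three parts above and uses no result of [DIIS].

The added generality costs nothing. For example, Theorem 1 covers $L=|q|^m+f(x)$ for every $m>1$ and every continuous $f$, whereas (L3) fails when $m>2$. Section 3 shows that (B) can also be dropped from the convergence statement whenever (2) has a Lipschitz solution.

The key observation is that the minimization in $\mathcal L_\tau$ raises a bound on increments by at most $K\tau$, while heat flow for time $\tau$ lowers a suitable quadratic bound by exactly $K\tau$.

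The tools are classical. Gradient bounds by reflection and a quadratic barrier appear in [GT, §3.4]. They are related to Kruzhkov's two-point method, as developed in [AC], and to coupling by reflection [LR], which [C] applies to continuous-time control. For equation (2) itself, bounded oscillation is known to give Lipschitz regularity; this is how [DIIS] uses [IL]. The barrier in Step 3 is Hopf's [GT, §3.2].

## 2. Proof of Theorem 1

We use the Arzelà–Ascoli theorem, the weak maximum principle for classical solutions of the heat equation, and the basic properties of $P_t$. It is a strongly continuous contraction semigroup on $C(\mathbb T^d)$ that preserves means and commutes with derivatives. For $t>0$, the function $P_tf$ is smooth and solves the heat equation. Moreover,
$$
\|DP_tf\|\le \|f\|/\sqrt t, \tag{3}
$$
because $\int|\partial_e\eta^t|=(\pi t)^{-1/2}$ for every unit vector $e$.

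Put $A=K\sqrt d/8$. By (L2), choose $R>0$ such that
$$
L(x,q)>L(x,0)+(A+1)|q|\qquad\text{for all $x$ and all }|q|>R. \tag{4}
$$
Comparison with $q=0$ gives
$$
\begin{aligned}
H(x,p)&=\max_{|q|\le R}\{p\cdot q-L(x,q)\} &&\text{if }|p|\le A+1,\\
\mathcal L_\tau f(x)&=\min_{|q|\le R}\{\tau L(x,q)+P_\tau f(x-\tau q)\} &&\text{if }\|DP_\tau f\|\le A+1.
\end{aligned} \tag{5}
$$
In particular, for $|p|\le A+1$ the function $H$ is continuous, and it is $R$-Lipschitz in $p$.

### Step 1. The gradient bound

We treat $i=1$; the other coordinates are identical. Write $e=e_1$ and $\psi(r)=r/4-r^2/2$. Fix $\tau$, and let $\mu$ be the least nonnegative number such that
$$
|v_\tau(x+re)-v_\tau(x-re)|\le K\psi(r)+\mu\cos r\qquad\text{for all }x\in\mathbb T^d,\ 0\le r\le\tfrac12. \tag{6}
$$
It exists because $\cos r\ge\cos\frac12>0$. We show that $\mu=0$.

Compare the minima defining $\mathcal L_\tau u_\tau(x+re)$ and $\mathcal L_\tau u_\tau(x-re)$, using the same $q$ in both. By (1), (B), and (6) at the point $x-\tau q$,
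$$
|u_\tau(x+re)-u_\tau(x-re)|\le K\tau+K\psi(r)+\mu\cos r. \tag{7}
$$

Fix $a\in\mathbb R$. For $(r,y,t)\in[0,\frac12]\times\mathbb T^{d-1}\times[0,\tau]$, set
$$
\begin{aligned}
W(r,y,t)&=P_tu_\tau(a+r,y)-P_tu_\tau(a-r,y),\\
\Psi(r,t)&=K(\tau-t)+K\psi(r)+\mu e^{-t}\cos r .
\end{aligned}
$$
Both functions are continuous, and for $t>0$ both solve the heat equation in the space variables $(r,y)$. At $t=0$ we have $|W|\le\Psi$ by (7). At $r=0$, and by periodicity at $r=\frac12$, we have $W=0\le\Psi$. The maximum principle, applied to $\pm W-\Psi$, gives $|W|\le\Psi$ everywhere.

Since $a$ is arbitrary, taking $t=\tau$ shows that (6) holds with $\mu e^{-\tau}$ in place of $\mu$. By minimality, $\mu=0$. Dividing (6) by $2r$ and letting $r\to0$ gives $\|\partial_1v_\tau\|\le K/8$.

Thus $\|Dv_\tau\|\le A$. By (1), (5) and $\tau<1$,
$$
|u_\tau(x)-u_\tau(x')|\le A|x-x'|+\max_{|q|\le R}|L(x,q)-L(x',q)|.
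$$
Since $L$ is uniformly continuous on compact sets and $u_\tau(x_0)=0$, this proves (a).

### Step 2. Every limit solves the equation

Put $g_\tau=(v_\tau-u_\tau)/\tau$. By (5), equation (1) reads
$$
g_\tau(x)+\alpha_\tau=\max_{|q|\le R}\Big\{\frac{v_\tau(x)-v_\tau(x-\tau q)}{\tau}-L(x,q)\Big\}. \tag{8}
$$
The right side is bounded in absolute value by $C=AR+\max_{x,\,|q|\le R}|L(x,q)|$. Since $g_\tau$ has mean zero, we get $|\alpha_\tau|\le C$ and $\|g_\tau\|\le2C$.

By (a), every sequence $\tau\to0$ therefore has a subsequence along which $\alpha_\tau\to\alpha$ and $u_\tau\to u$ uniformly, for some pair $(\alpha,u)$ with $u(x_0)=0$. We work along this subsequence. Note that $v_\tau=u_\tau+\tau g_\tau\to u$ as well.

*The gradients converge.* Fix $t>0$ and let $n=\lceil t/\tau\rceil$. Telescoping gives
$$
P_{n\tau}u_\tau-v_\tau=\tau\sum_{k=1}^{n-1}P_{k\tau}g_\tau . \tag{9}
$$
By (3),
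$$
\|DP_{n\tau}u_\tau-Dv_\tau\|\le 2C\sqrt\tau\sum_{k=1}^{n-1}k^{-1/2}\le4C\sqrt t .
$$
Also by (3), $DP_{n\tau}u_\tau=DP_t(P_{n\tau-t}u_\tau)\to DP_tu$ uniformly. Hence
$$
\limsup_{\tau,\sigma\to0}\|Dv_\tau-Dv_\sigma\|\le8C\sqrt t .
$$
As $t$ is arbitrary, $(Dv_\tau)$ is a Cauchy sequence. So $v_\tau\to u$ in $C^1$, and $\|Du\|\le A$.

*The limit equation.* The difference quotient in (8) equals $\int_0^1Dv_\tau(x-s\tau q)\cdot q\,ds$. It therefore tends to $Du(x)\cdot q$, uniformly in $x$ and $|q|\le R$. By (5),
$$
g_\tau\to g:=H(\cdot,Du)-\alpha\qquad\text{uniformly}.
$$
Passing to the limit in the Riemann sum (9), we obtain
$$
P_tu-u=\int_0^tP_sg\,ds\qquad\text{for all }t>0. \tag{10}
$$

Suppose that $\varphi\in C^2(\mathbb T^d)$ and that $u-\varphi$ has a local maximum at $x$. The mass of $\eta^t$ outside any fixed ball about the origin is $o(t)$ as $t\to0$, so
$$
P_t(u-\varphi)(x)-(u-\varphi)(x)\le o(t).
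$$
Dividing by $t$ and using (10) gives $g(x)\le\Delta\varphi(x)$. Since $Du(x)=D\varphi(x)$, this says that $-\Delta\varphi(x)+H(x,D\varphi(x))\le\alpha$. At a local minimum the inequalities are reversed. Thus $(\alpha,u)$ solves (2).

### Step 3. There is no other solution

The smooth functions $U_t=P_tu$ satisfy $\|DU_t\|\le A$ and converge to $u$ in $C^1$ as $t\to0$. Differentiating (10) in $t$ gives $\Delta U_t=P_tg$, which tends to $g$ uniformly. Therefore
$$
\delta_t:=\|-\Delta U_t+H(\cdot,DU_t)-\alpha\|\to0\qquad\text{as }t\to0. \tag{11}
$$

Let $(\beta,w)\in\mathbb R\times C(\mathbb T^d)$ be any solution of (2). Using $U_t$ as a test function at a maximum point and at a minimum point of $w-U_t$ gives $|\beta-\alpha|\le\delta_t$. Hence $\beta=\alpha$.

Suppose that $w-u$ is not constant, and let $m$ be its maximum. Then $w-u\le m-2c$ on some open ball $B_\rho(z)$, with $c>0$. Put $\phi(x)=e^{-\lambda|x-z|^2}$, with $\lambda$ so large that
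$$
\Delta\phi-R|D\phi|=2\lambda\phi\,\big(2\lambda|x-z|^2-d-R|x-z|\big)>0\qquad\text{for }|x-z|\ge\rho . \tag{12}
$$
Fix $\varepsilon\in(0,c)$ with $\varepsilon\|D\phi\|\le1$.

The function $w-U_t+\varepsilon\phi$ attains its maximum over $\mathbb R^d$ at a point $x_t$ of the cube $Q=z+[-\frac12,\frac12]^d$. Indeed, translating a point into $Q$ by an integer vector preserves $w-U_t$ and does not decrease $\phi$.

Once $\|U_t-u\|<c/2$, this maximum exceeds $m-c/2$, while the function is below $m-c/2$ on $B_\rho(z)$. So $x_t\in Q\setminus B_\rho(z)$. Now use $U_t-\varepsilon\phi$ as a test function for $w$ at $x_t$. Since $H$ is $R$-Lipschitz in $p$ for $|p|\le A+1$, at that point we have
$$
\alpha\ge-\Delta U_t+\varepsilon\Delta\phi+H(x_t,DU_t-\varepsilon D\phi)\ge\alpha-\delta_t+\varepsilon\big(\Delta\phi-R|D\phi|\big).
$$
By (12), the last bracket has a positive minimum on the compact set $Q\setminus B_\rho(z)$, independent of $t$. This contradicts (11).

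Hence $w-u$ is constant, and $w=u$ because both vanish at $x_0$. This proves (b). All the subsequential limits in Step 2 therefore coincide, which proves (c). ∎

## 3. Removing the oscillation hypothesis

This section is not needed for Theorem A. Because Theorem 1 gives convergence of gradients and does not require convexity, we can extend it by truncating $L$.

**Corollary 2.** *Let $L$ be continuous and satisfy* (L2). *If* (2) *has a solution $(\alpha_0,u)$ with $u$ Lipschitz, then conclusion* (c) *of Theorem 1 holds.*

*Proof.* Now let $A$ denote a Lipschitz constant of $u$. Put $\ell(q)=\min_xL(x,q)$, and choose $R>0$ so that
$$
\ell(q)>\max_xL(x,0)+(A+1)|q|\qquad\text{for }|q|>R.
$$
Let $\tilde L=\min\{L,\ell+N\}$, with $N\ge0$ so large that $\tilde L=L$ for $|q|\le R$. Since $\ell\le\tilde L\le\ell+N$, the continuous function $\tilde L$ satisfies (L2) and (B).

Both $L$ and $\tilde L$ satisfy (4), and hence (5), with these values of $A$ and $R$. Thus their Hamiltonians agree for $|p|\le A+1$, and their discrete operators agree on every $f$ with $\|DP_\tau f\|\le A+1$.

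A test function touching $u$ has gradient of length at most $A$ at the contact point. So $(\alpha_0,u)$ also solves (2) for $\tilde L$. By Theorem 1, the discrete solutions $(\tilde\alpha_\tau,\tilde u_\tau)$ for $\tilde L$ converge to it as in (c). In particular, $\|DP_\tau\tilde u_\tau\|\le A+1$ for small $\tau$. For such $\tau$, the pair $(\tilde\alpha_\tau,\tilde u_\tau)$ solves (1) for $L$, and so equals $(\alpha_\tau,u_\tau)$. ∎

## Appendix. The discrete problem

The statement of Theorem A presupposes that (1) is uniquely solvable, which is [DIIS, Theorem 1]. We include essentially their argument, to show that continuity and (L2) suffice.

*Existence.* We can write
$$
\mathcal L_\tau f(x)=\min_{y\in\mathbb T^d}\{c_\tau(x,y)+P_\tau f(y)\},\qquad c_\tau(x,y)=\min_{k\in\mathbb Z^d}\tau L\Big(x,\frac{x-y+k}{\tau}\Big).
$$
By (L2), locally only finitely many $k$ matter, so $c_\tau$ is continuous on $\mathbb T^d\times\mathbb T^d$. For fixed $\tau$, all the functions $\mathcal L_\tau f$ therefore share a modulus of continuity.

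The map $f\mapsto\mathcal L_\tau f-\mathcal L_\tau f(x_0)$ on $C(\mathbb T^d)$ is thus continuous with relatively compact range. By Schauder's fixed point theorem it has a fixed point $u_\tau$. This solves (1) with $\alpha_\tau=-\mathcal L_\tau u_\tau(x_0)/\tau$.

*Uniqueness.* Let $(\alpha,f)$ and $(\alpha',f')$ solve (1), with $\alpha\le\alpha'$. Then
$$
\max(f-f')\le\max(\mathcal L_\tau f-\mathcal L_\tau f')\le\max P_\tau(f-f').
$$
Since the heat kernel is strictly positive, $f-f'$ must be constant. It vanishes at $x_0$, so $f=f'$, and then $\alpha=\alpha'$. ∎
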